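# Dark matter from dynamic kinetic mixing without tuning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A loop of heavy particles gives the kinetic mixing between hypercharge and a dark U(1) a term proportional to $p^2$, which is well suited to ultraviolet freeze-in. The same loop generically gives a much larger constant term, which has so far been removed by hand. We construct a renormalizable supersymmetric model in which the constant term vanishes to all orders in perturbation theory, while the $p^2$ term arises at one loop. Dark charge conjugation is broken by an amount of order one, but only through the off-diagonal entries of triangular mass matrices. Supersymmetry breaking restores a constant term that is negligible at energies well above the soft masses. In a non-supersymmetric variant, the $p^2$ term is of first order in the symmetry breaking and the constant term is of third order. We obtain the production rate and the relic abundance in closed form.

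## 1 Introduction

Dark matter (DM) has been observed through its gravity for nine decades, and its abundance is now accurately known, $\Omega h^2\simeq0.12$ [1]. As direct searches have narrowed the room for thermal weak-scale relics [2], attention has moved to freeze-in [3], where a feeble portal populates a dark sector that never reaches equilibrium. The weakness of the portal is easy to understand if it is a higher-dimensional operator left behind by heavy particles [4]. This explanation works only if those particles do not also generate a renormalizable portal.

The difficulty is acute for the kinetic mixing [5] between the hypercharge boson $B$ and a dark gauge boson $Z'$,

$$
\mathcal L_{\rm mix}=-\tfrac12\,B^{\mu\nu}\,\delta(-\Box)\,Z'_{\mu\nu},\qquad
\delta(p^2)=\delta_0+\frac{p^2}{\Lambda^2}+\dots \tag{1.1}
$$

Banerjee, Bhattacharyya, Chowdhury and Mambrini [6] showed that the second, "dynamic", term can freeze in the observed abundance when it is generated by a heavy vector-like fermion. They imposed $\delta_0=0$ as a renormalization condition, and estimated that a light $Z'$ requires $\delta_0\ll10^{-14}$. The fermion itself, however, shifts $\delta_0$ by $10^{-3}$ or more for electroweak-size couplings. The clockwork invoked in [6] suppresses the tree-level term, but not the running between the clockwork scale and the fermion mass. Nor can an internal symmetry forbid one term of Eq. (1.1) and allow the other, because they contain the same fields.

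The known ways of making $\delta_0$ small do not solve this problem. A non-Abelian embedding [7] leaves a finite logarithm that dominates the dynamic term, as noted in [6]. Nearly degenerate fermions with opposite dark charges give a small $\delta_0$ [8], and Tang and Gu [9] have recently enforced such a degeneracy with a spontaneously broken $Z_2$. Both terms are then linear in the mass splitting, so the dynamic one remains smaller by $p^2/5m^2$. Gherghetta, Kersten, Olive and Pospelov [8] come closest. By linking the sectors through a third, heavy U(1), they obtain a derivative operator at two loops and $\delta_0\sim10^{-9}$ at four loops. As they point out, nothing in that construction forbids a tree-level $\delta_0$.

We show here that $\delta_0$ can vanish at tree level and at every loop order, without tuning, while the dynamic term keeps its full one-loop size. Supersymmetry distinguishes the two terms of Eq. (1.1): the first is an $F$-term and the second is a $D$-term. We break dark charge conjugation in a way to which holomorphic quantities are insensitive.

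The ingredients are borrowed. The triangular mass matrix is the device of Nelson and Barr for the strong CP problem [10], and Hiller and Schmaltz used holomorphy to protect $\bar\theta$ [11]. A similar determinant controls gaugino masses in gauge mediation [12]. The holomorphic description of kinetic mixing is developed in [13, 14], and Ref. [14] also discusses string configurations in which it vanishes and its supersymmetry-breaking corrections. To our knowledge, these ideas have not been used to separate the constant mixing from the dynamic one.

Section 2 presents the model, the all-orders result and a non-supersymmetric variant. Section 3 computes the DM abundance, and Section 4 concludes. The longer calculations are in the appendices.

## 2 A protected dynamic portal

### 2.1 The model

The visible sector is the minimal supersymmetric Standard Model (MSSM), neutral under a dark $\rm U(1)'$ with coupling $g_D$ and vector superfield $V'$. The DM belongs to chiral superfields $\chi,\chi^c$ of dark charges $\pm q_\chi$. The $Z'$ is massless or has a supersymmetric Stückelberg mass $M_{Z'}$, which leaves the Ward identities intact.

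The mediators are heavy "hybrid" superfields $F_{\sigma i}$, with $\sigma=\pm$ and $i=1,2$. They have $\rm U(1)_Y\times U(1)'$ charges $(Q',\sigma Q_D)$, and their partners $F^c_{\sigma i}$ have the opposite charges. We impose dark charge conjugation,

$$
C_D:\qquad V'\to-V',\qquad \chi\leftrightarrow\chi^c,\qquad F_{+i}\leftrightarrow F_{-i},\qquad F^c_{+i}\leftrightarrow F^c_{-i}, \tag{2.1}
$$

which forbids a bare kinetic mixing. We also impose two flavour symmetries ${\rm U(1)}_i$, under which $F_{\sigma i}$ has charge $+1$ and $F^c_{\sigma i}$ has charge $-1$. They are vector-like and have no gauge anomalies.

These symmetries are broken softly by one pair of chiral spurions $\mu_\pm$ of mass dimension one. Both have flavour charges $(1,-1)$, and $C_D$ exchanges them. The most general renormalizable superpotential is then

$$
W=W_{\rm MSSM}+m_\chi\chi\chi^c+\sum_{\sigma=\pm}F^c_{\sigma i}(M_\sigma)_{ij}F_{\sigma j},\qquad
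M_\sigma=\begin{pmatrix}m_1&\mu_\sigma\\0&m_2\end{pmatrix}. \tag{2.2}
$$

A lower-left entry or a $C_D$-odd diagonal entry would require $\mu_\sigma^\dagger$, which cannot appear in $W$. We take $m_1,m_2>0$ and $|\mu_+|>|\mu_-|$. The two hybrid spectra are different, so $C_D$ is broken. Nevertheless

$$
\det M_+=\det M_-=m_1m_2 . \tag{2.3}
$$

### 2.2 Emergence of the dynamic mixing

The one-loop mixing, computed in Appendix A, is finite:

$$
\delta(p^2)=-\frac{g'Q'g_DQ_D}{8\pi^2}\int_0^1\!dx\,
\log\frac{(m_1^2-z)(m_2^2-z)-|\mu_+|^2z}{(m_1^2-z)(m_2^2-z)-|\mu_-|^2z},\qquad z=x(1-x)p^2 . \tag{2.4}
$$

No subtraction has been made, yet the integrand vanishes at $p^2=0$. Well below the hybrid masses,

$$
\delta(p^2)\simeq\frac{p^2}{\Lambda^2},\qquad
\frac1{\Lambda^2}=\frac{g'Q'g_DQ_D}{48\pi^2m_F^2},\qquad
\frac1{m_F^2}\equiv\frac{|\mu_+|^2-|\mu_-|^2}{m_1^2m_2^2}. \tag{2.5}
$$

This is the portal of [6], up to a sign convention and with $60\pi^2$ replaced by $48\pi^2$ because of the scalar loops. From now on the breaking of $C_D$ is taken to be of order one, so that all hybrid masses are of order $m_F$.

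### 2.3 Absence of constant mixing to all orders

Our main result is the following. *With unbroken supersymmetry,*

$$
\delta_0=0 \tag{2.6}
$$

*to all orders in perturbation theory, for any nonzero $m_1,m_2$ and any $\mu_\pm$.*

Let $f_{YD}$ be the coefficient of $\int d^2\theta\,W_Y^\alpha W'_\alpha$ in the Wilsonian action below the hybrid masses. We use two established results.

**(I)** If the superpotential parameters are treated as background chiral superfields, the Wilsonian gauge kinetic functions depend on them holomorphically and respect the non-anomalous symmetries under which they transform [15].

**(II)** To all orders, the mixing of the canonically normalized fields is

$$
\frac{\delta_0}{g'g_D}={\rm Re}\,f_{YD}-\frac1{8\pi^2}\sum_kY_k\,q_k\log Z_k . \tag{2.7}
$$

The sum runs over the chiral superfields of the effective theory, with hypercharges $Y_k$, dark charges $q_k$ and wave-function factors $Z_k$. This is Eq. (3.4) of [14] in the global limit, with our sign convention.

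The proof has four steps.

1. By Eq. (2.3), no hybrid state becomes massless at any finite $\mu_\pm$. Order by order, $f_{YD}$ is therefore regular, and by (I) holomorphic, on the whole space $(\mu_+,\mu_-)\in\mathbb C^2$.
2. The flavour symmetry gives $f_{YD}(e^{i\alpha}\mu_+,e^{i\alpha}\mu_-)=f_{YD}(\mu_+,\mu_-)$. A term of degree $n$ in the Taylor series acquires the phase $e^{in\alpha}$, so only $n=0$ survives. Hence $f_{YD}$ is independent of $\mu_\pm$.
3. At $\mu_\pm=0$, $C_D$ is exact and $W_YW'$ is odd under it. Hence $f_{YD}=0$ for all $\mu_\pm$.
4. No light field carries both charges, so every $Y_kq_k$ vanishes. Eq. (2.7) then gives Eq. (2.6).

As a check, the one-loop-exact holomorphic threshold [13, 14] is here

$$
f_{YD}=-\frac{Q'Q_D}{4\pi^2}\log\frac{\det M_+}{\det M_-}=0 . \tag{2.8}
$$

No Fayet–Iliopoulos term for $V'$ arises either. Gauge invariance prevents its coefficient from depending on the spurions [15], and $C_D$ forbids it at $\mu_\pm=0$.

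The dynamic term escapes the argument because

$$
\int d^2\theta\;W_Y^\alpha\,\Box\,W'_\alpha\;\propto\;\int d^4\theta\;W_Y^\alpha\,D^2W'_\alpha \tag{2.9}
$$

is a local $D$-term. Its coefficient may contain $|\mu_+|^2-|\mu_-|^2$, which is flavour-neutral, $C_D$-odd and not holomorphic. Eq. (2.5) shows that it does.

### 2.4 Supersymmetry breaking

We now add soft terms that respect the same symmetries, broken by the same spurions. We write $m_{\rm soft}\ll m_F$ for their scale, including the Higgsino mass. Appendix B shows that to all orders, up to logarithms,

$$
\delta_0=\mathcal O\!\left(m_{\rm soft}^2/m_F^2\right). \tag{2.10}
$$

For hybrid soft terms $\tilde m^2(|F|^2+|F^c|^2)+(b\,F^cMF+{\rm h.c.})$, the one-loop result of Appendix A is

$$
\delta(p^2)\simeq\frac{p^2-2\tilde m^2+|b|^2}{\Lambda^2}. \tag{2.11}
$$

The dynamic term thus dominates throughout the range $m_{\rm soft}^2\ll|p^2|\ll m_F^2$.

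A thermal bath also breaks supersymmetry, but it does not restore an unsuppressed mixing. For $T\ll m_F$ the plasma is described by the same Wilsonian action, in which every portal carries at least two powers of $1/m_F$. Thermal corrections to the mixing therefore scale as $T^2/\Lambda^2$, with additional powers of the couplings.

### 2.5 A non-supersymmetric variant

A weaker protection is available without supersymmetry. We split the intermediate U(1) of [8] into two massive vectors $X_1$ and $X_2$, and join them by a Stückelberg mass mixing of the kind studied in [16].

The visible sector contains the Standard Model, $X_1$, and a heavy vector-like fermion coupled to $B$ and $X_1$. The dark sector contains $Z'$, a Dirac fermion $\chi$, $X_2$, and a heavy vector-like fermion coupled to $Z'$ and $X_2$. Now $C_D$ is the charge conjugation of the entire dark sector. It allows $B$–$X_1$ and $X_2$–$Z'$ kinetic mixings $\epsilon_1$ and $\epsilon_2$ of ordinary loop size. It is broken only by

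$$
\mathcal L_{\rm soft}=\nu^2X_1^\mu X_{2\mu}. \tag{2.12}
$$

All vectors couple to conserved currents, so only the transverse parts of their propagators matter. Each insertion of $\nu^2$ lowers the degree of divergence by two, and no $C_D$-odd kinetic counterterm is needed.

In this model *$\delta(0)=\mathcal O(\nu^6)$ to all orders in the other couplings.* To see this, expand in $\nu^2$ the mixed self-energy that is irreducible with respect to $B$ and $Z'$ lines. The orders $\nu^0$ and $\nu^4$ vanish by $C_D$. At order $\nu^2$, the vertex (2.12) is the only link between the sectors. Every diagram then factorizes into a visible and a dark two-point function, and gauge invariance supplies a factor $p^2\eta^{\mu\nu}-p^\mu p^\nu$ in each. Up to a sign,

$$
\delta(p^2)=\nu^2\,p^2\,\epsilon_1(p^2)\,\epsilon_2(p^2)\,G_1(p^2)\,G_2(p^2)+\mathcal O(\nu^6). \tag{2.13}
$$

Here $\epsilon_i(p^2)$ are the one-particle-irreducible mixings, which have no pole at $p^2=0$. The $G_i$ are the dressed $X_i$ propagators, with $G_i(0)=1/M_{X_i}^2$. The first term therefore vanishes at $p^2=0$, which proves the claim.

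The surviving constant is the four-loop graph of [8], with one insertion on each of its three vector lines. For a common heavy mass $M$ and gauge coupling $g$, dimensional analysis gives

$$
\frac1{\Lambda^2}\simeq\frac{\epsilon_1\epsilon_2\,\nu^2}{M^4},\qquad
\delta_0\sim\frac{g^8}{(16\pi^2)^4}\left(\frac{\nu^2}{M^2}\right)^3 . \tag{2.14}
$$

We have not computed the four-loop coefficient. For $M=10^{13}$ GeV, $g=0.4$, $\epsilon_i=0.04$ and $\nu^2/M^2=0.02$, one finds $\Lambda\simeq2\times10^{15}$ GeV and $\delta_0\sim10^{-17}$. The light fields are those of [6], so the rates derived there apply once $\Lambda$ is matched.

## 3 Freezing in the dark matter

We return to the supersymmetric model, where the superpartners open new production channels. Let $n$ count all particles and antiparticles in the $\chi$ multiplets. Each reaction creates two of them, so

$$
\dot n+3Hn=2R(T). \tag{3.1}
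$$

Later decays within the multiplets conserve dark charge and leave $n$ unchanged. We follow the treatment of reheating in [6]. The inflaton decays only into the visible sector, which thermalizes promptly and cools from a maximum temperature $T_{\rm MAX}\ll m_F$ to the reheating temperature $T_{\rm RH}$.

### 3.1 Production rate

DM is produced through the vector, gaugino and auxiliary components of the portal. For $T\gg m_\chi,m_{\rm soft}$ and Maxwell–Boltzmann statistics, Appendix C gives

$$
R(T)=\frac{11g'^2}{\Lambda^4}\times
\begin{cases}
\dfrac{24}{\pi^5}\,g_D^2q_\chi^2\,T^8, & M_{Z'}\ll T,\\[3mm]
\dfrac{1}{4\pi^3}\,M_{Z'}^7\,T\,K_1(M_{Z'}/T), & M_{Z'}\sim T\ \text{(pole contribution)},\\[3mm]
\dfrac{92160}{\pi^5}\,g_D^2q_\chi^2\,\dfrac{T^{12}}{M_{Z'}^4}, & M_{Z'}\gg T.
\end{cases} \tag{3.2}
$$

These are the three regimes found in [6]. We concentrate on the first, where the requirement on $\delta_0$ was most severe. With quantum statistics it becomes

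$$
R(T)=\frac{11\pi^3}{384}\,g'^2g_D^2q_\chi^2\,\frac{T^8}{\Lambda^4}. \tag{3.3}
$$

No other hybrid-induced operator competes in this regime. At one loop the hybrids generate only gauge-field operators. Those with three field strengths vanish by Furry's theorem, and those with four are suppressed by a further factor $T^2/m_F^2$. Operators containing light matter fields cost additional loops. They can matter when $M_{Z'}\gg T$, because the dynamic amplitude is then itself suppressed by $T^2/M_{Z'}^2$.

### 3.2 Relic abundance

We take $m_{\rm soft},M_{Z'}\ll m_\chi\ll T_{\rm RH}\ll T_{\rm MAX}$, and match the two cosmological eras at $T_{\rm RH}$ as in [6]. During radiation domination, $T\propto a^{-1}$ and $H=\pi\sqrt{g_*/90}\,T^2/M_P$. During inflaton domination, $T\propto a^{-3/8}$ and $H=\pi\sqrt{5g_*/72}\,T^4/(T_{\rm RH}^2M_P)$. Integrating Eq. (3.1), the final ratio of $n$ to the entropy density is

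$$
\begin{aligned}
Y_\chi&=\frac{45\sqrt{90}\,M_P}{\pi^3g_*^{3/2}}\left[\int_0^{T_{\rm RH}}\!dT\,\frac{R}{T^6}+\frac{16}{15}T_{\rm RH}^7\int_{T_{\rm RH}}^{T_{\rm MAX}}\!dT\,\frac{R}{T^{13}}\right]\\
&\simeq\frac{99\sqrt{90}}{128\,g_*^{3/2}}\;g'^2g_D^2q_\chi^2\,\frac{M_PT_{\rm RH}^3}{\Lambda^4}.
\end{aligned} \tag{3.4}
$$

Four ninths of the yield comes from the inflaton-dominated era. We use $g_*=228.75$, $M_P=2.435\times10^{18}$ GeV and $\Omega h^2=2.74\times10^8\,Y_\chi m_\chi/{\rm GeV}$. With $\beta=g_D^2q_\chi Q'Q_D$,

$$
\Omega h^2\simeq0.12\left(\frac{m_\chi}{2.4\times10^7\,{\rm GeV}}\right)\left(\frac{g'}{0.4}\right)^4\left(\frac{\beta}{0.16}\right)^2\left(\frac{T_{\rm RH}}{10^{10}\,{\rm GeV}}\right)^3\left(\frac{3\times10^{13}\,{\rm GeV}}{m_F}\right)^4 . \tag{3.5}
$$

A constant mixing would instead produce DM mainly at $T\sim m_\chi$. The ratio of the two yields, derived in Appendix C, is

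$$
\frac{Y_{\rm const}}{Y_{\rm dyn}}=\frac{5\pi^2}{6144}\,\frac{(\delta_0\Lambda^2)^2}{m_\chi T_{\rm RH}^3}. \tag{3.6}
$$

An unprotected loop has $\delta_0\Lambda^2\sim m_F^2$, which makes this ratio enormous. In our model $\delta_0\Lambda^2\sim m_{\rm soft}^2$, and the ratio is below $(m_\chi/T_{\rm RH})^3$ throughout the assumed hierarchy. Ref. [6] imposes the stronger condition that the dynamic rate dominate at every temperature down to $m_\chi$. By Eq. (2.11) this also holds, since it reduces to $m_{\rm soft}\ll m_\chi$.

As an example, take the reference point of Eq. (3.5) with unit charges, $m_1=m_2=|\mu_+|=m_F$, $\mu_-=0$, a massless $Z'$ and $T_{\rm MAX}=20\,T_{\rm RH}$. Then $\Lambda=1.6\times10^{15}$ GeV, and Eq. (3.6) requires $|\delta_0|\ll2\times10^{-11}$. A single hybrid fermion would need a cancellation to about one part in $10^8$ to reach this level. For $\tilde m=10^6$ GeV and $b=0$, Eq. (2.11) gives $|\delta_0|\simeq8\times10^{-19}$, so that $Y_{\rm const}/Y_{\rm dyn}\sim10^{-15}$.

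Three other effects are small at this point:

- The lightest hybrid has mass $0.62\,m_F$, so its pair production is suppressed by $e^{-185}$ even at $T_{\rm MAX}$.
- Graviton exchange is smaller in amplitude by about $\Lambda^2/(g'g_DM_P^2)\simeq3\times10^{-6}$.
- Number-changing dark reactions, estimated with $\sigma v\sim\pi\alpha_D^2/m_\chi^2$, have $n\sigma v/H\sim10^{-5}$ at $T_{\rm RH}$ and less afterwards.

We assume that the neutral superpartners, including the gravitino and the dark gaugino, decay before nucleosynthesis without significant entropy release. The $R$-parity violation this requires can be confined to the visible sector, where it does not affect Section 2.

## 4 Conclusions and outlook

Dynamic kinetic mixing does not require a tuned constant term. If dark charge conjugation is broken only by flavour-charged chiral spurions, holomorphy sets that term to zero at every order, while the $p^2$ term appears at one loop. The condition imposed in [6] then follows from the symmetries of the model, up to corrections of order $m_{\rm soft}^2/\Lambda^2$. The portal is feeble only because the mediators are heavy, and the observed abundance is obtained with ordinary gauge couplings. Without supersymmetry, a soft vector mass mixing postpones the constant term to third order.

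Like the Nelson–Barr mechanism, the construction relies on the quality of its global symmetries. If the $\mu_\pm$ are expectation values, the sector that generates them and any Planck-suppressed effects must keep $\delta_0$ within the tolerance set by Eq. (3.6). A completion with a gauged flavour symmetry would be a natural next step, as would a calculation of the multi-loop contact operators that limit the heavy-$Z'$ regime.

## A The one-loop mixing

For a particle of mass $m$ with couplings $e_Y$ to $B$ and $e_D$ to $Z'$, the standard vacuum polarizations give

$$
\delta_{\rm Dirac}=-\frac{e_Ye_D}{2\pi^2}\int_0^1\!dx\,x(1-x)\,L,\qquad
\delta_{\rm scalar}=-\frac{e_Ye_D}{16\pi^2}\int_0^1\!dx\,(1-2x)^2L. \tag{A.1}
$$

Here $L=\log(m^2-z)+c$, with $z=x(1-x)p^2$, and the mass-independent constant $c$ contains the divergence. A massive pair of chiral superfields contains one Dirac fermion and two complex scalars. Since $4x(1-x)+(1-2x)^2=1$,

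$$
\delta_{\rm pair}=-\frac{e_Ye_D}{8\pi^2}\int_0^1\!dx\,L. \tag{A.2}
$$

The unitary rotations that diagonalize $M_\sigma$ commute with the gauge charges. Each $\sigma$ thus contributes two pairs with $e_Ye_D=\sigma g'Q'g_DQ_D$, and $c$ cancels in the sum. The masses $m_{\sigma k}$ satisfy

$$
\prod_k(m_{\sigma k}^2-z)=\det(M_\sigma^\dagger M_\sigma-z)=(m_1^2-z)(m_2^2-z)-|\mu_\sigma|^2z. \tag{A.3}
$$

This gives Eq. (2.4). Expanding in $z$ and using $\int_0^1x(1-x)\,dx=1/6$ gives Eq. (2.5).

The soft terms of Section 2.4 shift the squared scalar masses to $m_{\sigma k}^2+\tilde m^2\pm|b|m_{\sigma k}$. At $p^2=0$ each scalar contributes $-(e_Ye_D/48\pi^2)L$. To leading order in the soft terms,

$$
\delta_0=-\frac{g'Q'g_DQ_D}{48\pi^2}\,(2\tilde m^2-|b|^2)\sum_{\sigma,k}\frac{\sigma}{m_{\sigma k}^2}. \tag{A.4}
$$

By Eq. (A.3), $\sum_km_{\sigma k}^{-2}=(m_1^2+m_2^2+|\mu_\sigma|^2)/(m_1m_2)^2$. The sum in Eq. (A.4) is therefore $1/m_F^2$, which gives Eq. (2.11).

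## B Soft breaking to all orders

Soft terms can be written as $\theta$-dependent components of the couplings and wave-function factors [17]. The Wilsonian action below $m_F$ is then a sum of local superspace operators.

*No unsuppressed portal.* An operator joining the sectors is a product of a visible and a dark gauge invariant. In each sector, the lowest such invariant is the Abelian field strength, of dimension $3/2$, and the next are bilinears of dimension two. The only portal of dimension four or less is therefore $\int d^2\theta\,f_{YD}W_YW'$. Steps 1–3 of Section 2.3 hold for the whole superfield $f_{YD}$, so it vanishes together with its $\theta^2$ component, the mixed gaugino mass.

*No term of order $1/m_F$.* The transformation $F^c\to-F^c$, $M_\sigma\to-M_\sigma$ is a symmetry, where $M_\sigma$ includes its $\theta^2$ component. Hybrid masses thus occur an even number of times in the numerator of each diagram. After expanding in external momenta and light parameters, Lorentz invariance also requires an even number of loop momenta. The resulting vacuum integrals have even mass dimension, so every portal is suppressed by at least $1/m_F^2$. It follows that $\delta_0$ is at most of order $(\text{light mass})^2/m_F^2$, up to logarithms.

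*Two powers of $m_{\rm soft}$.* The proof in Section 2.3 also applies with the Wilsonian cutoff below $m_\chi$ and $M_{Z'}$. These supersymmetric masses alone cannot generate $\delta_0$. Now assign $R$-charge $1$ to the hybrid and DM superfields and $2/3$ to the MSSM ones. Every soft parameter of dimension one, and the Higgsino mass, then has nonzero $R$-charge. Since $\delta_0$ is neutral and $R$ is respected in perturbation theory, no term linear in these parameters is allowed. This establishes Eq. (2.10).

## C Expressions for $R(T)$

Consider a visible chiral multiplet $(\phi,\psi)$ of hypercharge $Y$ and a dark one $(\phi',\psi')$, both massless for the moment. Supersymmetry gives all components of the portal the same factor,

$$
\kappa=\frac{g'Y\,g_Dq_\chi\,\delta(s)}{s-M_{Z'}^2+iM_{Z'}\Gamma_{Z'}} . \tag{C.1}
$$

The squared amplitudes are:

| Process | Exchange | $\lvert\mathcal A\rvert^2/4\lvert\kappa\rvert^2$ |
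|---|---|---|
| $\psi\bar\psi\to\psi'\bar\psi'$ | vector | $u^2$ |
| $\psi\bar\psi\to\phi'\phi'^\dagger$ | vector | $tu$ |
| $\phi\phi^\dagger\to\psi'\bar\psi'$ | vector | $tu$ |
| $\phi\phi^\dagger\to\phi'\phi'^\dagger$ | vector and $D$-term | $u^2$ |
| $\psi\phi^\dagger\to\psi'\phi'^\dagger$ | gaugino | $-su$ |
| $\phi\bar\psi\to\phi'\bar\psi'$ | gaugino | $-su$ |

Because $u^2+tu=-su$, all four initial states have the same total cross section, $\sigma=|\kappa|^2s/8\pi$. For massive DM, the optical theorem and the imaginary part of Eq. (A.2) multiply this by $\sqrt{1-4m_\chi^2/s}$. The same imaginary part gives $\Gamma_{Z'}=g_D^2q_\chi^2\sqrt{M_{Z'}^2-4m_\chi^2}/8\pi$ above threshold.

With Maxwell–Boltzmann statistics, each initial state contributes $(T/32\pi^4)\int ds\,s^{3/2}\sigma K_1(\sqrt s/T)$. There are two dark multiplets, and the MSSM has $\sum Y^2=11$. Hence

$$
R=\frac{11g'^2g_D^2q_\chi^2}{32\pi^5}\,T\int_{4m_\chi^2}^\infty\!ds\,\sqrt{s-4m_\chi^2}\;K_1\!\left(\frac{\sqrt s}T\right)\frac{s^2\,|\delta(s)|^2}{(s-M_{Z'}^2)^2+M_{Z'}^2\Gamma_{Z'}^2}. \tag{C.2}
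$$

Eq. (3.2) follows from the narrow-width approximation and from

$$
\int_0^\infty dy\,y^kK_1(y)=2^{k-1}\,\Gamma(k/2)\,\Gamma(k/2+1) \tag{C.3}
$$

at $k=6$ and $k=10$.

For a light $Z'$, $\kappa$ is constant and quantum statistics can be included exactly. With $s=2p_1p_2(1-\cos\vartheta)$ and flux factor $1-\cos\vartheta$, each initial state contributes $\kappa^2\rho_1\rho_2/3\pi$, where $\rho_i$ is the energy density of one degree of freedom. The four states sum to $\kappa^2(\rho_B+\rho_F)^2/3\pi$. Since $\rho_B+\rho_F=\pi^2T^4/16$, this equals $\pi^3\kappa^2T^8/768$, and summing over multiplets gives Eq. (3.3).

Finally, let $A$ denote the constant prefactor in Eq. (C.2). For constant mixing and $M_{Z'}\ll m_\chi\ll T_{\rm RH}$, Eq. (C.3) with $k=3$ gives

$$
\int_0^\infty\!dT\,\frac{R}{T^6}=\frac{3\pi}2A\,\delta_0^2\int_{4m_\chi^2}^\infty\!ds\,\frac{\sqrt{s-4m_\chi^2}}{s^2}=\frac{3\pi^2A\,\delta_0^2}{8m_\chi}. \tag{C.4}
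$$

For dynamic mixing with the same statistics, the bracket in Eq. (3.4) is $\tfrac35\cdot768\,A\,T_{\rm RH}^3/\Lambda^4$. The ratio of the two is Eq. (3.6). By the Cauchy–Schwarz inequality, the interference term is at most $2\sqrt{Y_{\rm const}Y_{\rm dyn}}$.
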